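\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\reg{\operatorname{reg}}
\def\codim{\operatorname{codim}}
\def\Proj{\operatorname{Proj}}
\def\Spec{\operatorname{Spec}}
\def\Tor{\operatorname{Tor}}
\def\id{\mathrm{id}}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\newcommand{\fka}{\mathfrak a}
\newcommand{\fkb}{\mathfrak b}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmr}{\mathrm r}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmI}{\mathrm I}
\newcommand{\rmQ}{\mathrm Q}
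\newcommand{\PP}{\mathbb P}

\title[The Eisenbud-Goto bound for reduction numbers]{The Eisenbud-Goto bound for reduction numbers \\ in codimension three and arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a standard graded domain over an algebraically closed field of arbitrary characteristic, with multiplicity $e$ and codimension $c$. We prove that the reduction number of $A$ is at most $e-\min\{c,3\}$. Hence the Eisenbud-Goto bound $e-c$, which fails for the regularity, holds for the reduction number whenever $c\le 3$, and it is sharp. No condition is imposed on the dimension, the depth, or the singularities of $A$. The main step is to show that, for $c\ge 2$, every form of degree at least $e-1$ vanishing on a general zero-dimensional linear section of $\Proj A$ lifts to an equation of $\Proj A$.
\end{abstract}

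\maketitle

\section{Introduction}

This paper concerns upper bounds for the reduction number of a graded domain. Let $A$ be a standard graded algebra over an algebraically closed field $k$, and let $J$ be an ideal generated by a system of parameters consisting of linear forms. The reduction number $\rmr_J(A)$ is the top degree of $A/J$. Equivalently, it is the largest degree of a minimal generator of $A$ as a module over the corresponding Noether normalization. The least of these integers is the {\it reduction number} $\rmr(A)$ of $A$. When $A$ is the fiber cone of an ideal, this is the usual reduction number of the ideal.

Eisenbud and Goto conjectured in \cite{EG} that the Castelnuovo-Mumford regularity of a domain $A$ satisfies
$$
\reg A\le \rme(A)-\codim A,
$$
where $\rme(A)$ is the multiplicity and $\codim A=\dim_kA_1-\dim A$. The inequality is true for curves (\cite{GLP}), for Cohen-Macaulay domains (\cite{EG}), and for Buchsbaum domains (\cite{SV}). McCullough and Peeva \cite{MP} showed that it is false in general, and Choe \cite{Choe} later found counterexamples in each fixed codimension at least two.

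On the other hand, one always has $\rmr_J(A)\le \reg A$ (\cite{Trung}), and the reduction number is much better behaved than the regularity. Using the Cayley-Hamilton theorem, Vasconcelos \cite{V} proved that in characteristic zero it is less than the arithmetic degree; for a domain this reads $\rmr(A)\le \rme(A)-1$. Hoa and St\"uckrad \cite{HS} obtained the bound $\rme(A)-\codim A$ for the reduction number of simplicial toric rings. These results point to the following weak form of the Eisenbud-Goto conjecture.

\begin{ques}[cf. \cite{HS, V}]\label{ques}
Let $A$ be a standard graded domain over an algebraically closed field. Does the inequality $\rmr(A)\le \rme(A)-\codim A$ hold?
\end{ques}

Positive characteristic presents a difficulty of its own. A Cayley-Hamilton argument shows that $J$ contains the $j$-th power of every linear form, for a suitable $j$. In characteristic $p\le j$, these powers need not span the forms of degree $j$, and no such bound on $\rmr_J(A)$ follows.

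We answer Question \ref{ques} in the affirmative in codimension at most three, in every characteristic. We do not settle the question in codimension at least four, where our method gives only the bound $\rme(A)-3$.

We now state the results and describe the plan of the paper. Section 2 collects the facts we quote and two elementary lemmas on finite sets of points. In Section 3 we study the equations of a variety restricted to a linear space that meets it in finitely many points. The outcome is the following, which for $\codim A=2$ is the Eisenbud-Goto bound for the general one-dimensional linear quotient of $A$.

\begin{thm}[Corollary \ref{3.6}]\label{main1}
Let $A$ be a standard graded domain over an algebraically closed field, with $\dim A=n+1$ and $\codim A\ge 2$. Then, for general linear forms $x_1,\ldots,x_n$, one has
$$
\reg A/(x_1,\ldots,x_n)\le \rme(A)-2.
$$
\end{thm}

The content of Theorem \ref{main1} is the bound on the finite length part of $A/(x_1,\ldots,x_n)$, which reflects the intermediate local cohomology of $A$. In Section 4 we apply this result to inner projections and reach the main theorem.

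\begin{thm}[Theorem \ref{4.4}]\label{main2}
Let $A$ be a standard graded domain over an algebraically closed field of arbitrary characteristic. Then
$$
\rmr(A)\le \rme(A)-\min\{\codim A,\,3\}.
$$
In particular, $\rmr(A)\le \rme(A)-\codim A$ if $\codim A\le 3$.
\end{thm}

The last inequality is sharp for every multiplicity in codimensions one, two, and three (Example \ref{4.6}).

Let us indicate the method and its antecedents. In characteristic $p$, the theorem of Hochster and Huneke \cite{HH} on graded absolute integral closures allows us to separate the sheets $\sigma_1,\ldots,\sigma_e$ of a Noether normalization by a flat base change. This gives identities $\prod_j(a_j-\sigma_j(a_j))=0$ with a different element $a_j$ in each factor, so that no polarization is needed. Products of this shape are familiar from Benson's version of Fogarty's proof of the Noether bound \cite{F}. The key point is that the difference of two specializations of such an identity can be divided by a linear form, even though that form is a zerodivisor. The two specializations exist because $A$ is a domain. The use of inner projections to produce equations of low degree is classical, and was developed systematically by Noma \cite{Noma}.

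We use the following conventions throughout. The field $k$ is algebraically closed, and a variety is an integral closed subscheme of a projective space over $k$. For a domain $D$, we write $\rmQ(D)$ for its field of fractions. For a subset $Z$ of a projective space, $\rmI(Z)$ is its homogeneous ideal in the coordinate ring of that space. We write $|Z|$ for the cardinality of $Z$, and $\langle Z\rangle$ for its linear span.

\section{Preliminaries}

We begin with the linear sections that we shall use.

\begin{defn}
Let $X\subseteq \PP^N$ be a variety of codimension $c$ and degree $e$. A linear subspace $L\subseteq \PP^N$ of dimension $c$ is {\it transversal} to $X$ if the scheme $X\cap L$ is reduced and consists of $e$ points.
\end{defn}

\begin{rem}\label{2.2}
By Bertini's theorem (\cite[Th\'eor\`eme 6.3]{J}), a general hyperplane section of a variety $X$ of positive dimension is reduced, and it is integral if $\dim X\ge 2$. Hence a general $L$ is transversal to $X$. Moreover, since $\rmH^0(X,\mathcal O_X)=k$, a hyperplane section of a nondegenerate $X$ is nondegenerate as a subscheme of the hyperplane. Therefore, if $X$ is nondegenerate and $L$ is general, the points of $X\cap L$ span $L$.
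\end{rem}

The only deep result we need is the following.

\begin{fact}[{\cite[Theorem 5.15]{HH}}]\label{2.3}
Suppose that $k$ has positive characteristic, and let $D$ be a finitely generated $\mathbb N$-graded domain with $D_0=k$. Then $D$ is a graded subring of an $\mathbb N$-graded domain $D^{+\mathrm{gr}}$, integral over $D$, on which every homogeneous system of parameters of $D$ is a regular sequence.
\end{fact}

\begin{rem}\label{2.4}
Set $B=D^{+\mathrm{gr}}$. Then $B_0=k$, because $B_0$ is a domain integral over $k$. Let $P\subseteq D$ be the polynomial ring generated by a homogeneous system of parameters. Fact \ref{2.3} gives $\Tor_1^P(k,B)=0$. As $B$ is $\mathbb N$-graded, the graded Nakayama lemma shows that $B$ is a free $P$-module.
\end{rem}

The next two lemmas are elementary, and we include their proofs for the reader's convenience. The first is related to the results of \cite{CH} on products of ideals of linear forms.

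\begin{lem}\label{2.5}
Let $\Gamma=\{p_1,\ldots,p_e\}$ be a set of $e$ points of $\PP^c$ which do not lie on a line. Then the following assertions hold.
\begin{itemize}
\item[$(1)$] The set $\Gamma$ imposes independent conditions on forms of degree $e-2$. In particular, $\rmI(\Gamma)$ is generated in degrees at most $e-1$.
\item[$(2)$] One has
$$
\rmI(\Gamma)_{e-1}=\sum_{a\ne b}\ \rmI(\{p_a,p_b\})_1\cdot\prod_{j\ne a,b}\rmI(p_j)_1 .
$$
\end{itemize}
\end{lem}

\begin{proof}
We argue by induction on $e\ge 3$. If $e=3$, we may take the points to be coordinate points. Both assertions then follow by inspecting monomials.

Let $e\ge 4$, and number the points so that $Z=\{p_1,\ldots,p_{e-1}\}$ does not lie on a line. Let $T$ be the coordinate ring of $\PP^c$. By induction $\reg T/\rmI(Z)\le e-3$. Hence $\rmI(Z)$ has generators of degrees at most $e-2$, and relations of degrees at most $e-1$. In particular, some form of degree $e-2$ vanishes on $Z$ but not at $p_e$, which proves $(1)$.

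Consider $M=\rmI(Z)/\rmI(p_e)\rmI(Z)$. It is a graded module of rank one over $T/\rmI(p_e)$, a polynomial ring in one variable, and its torsion submodule is $\rmI(\Gamma)/\rmI(p_e)\rmI(Z)$. Since the relations of $M$ have degrees at most $e-1$, the torsion submodule vanishes in degree $e-1$. Thus $\rmI(\Gamma)_{e-1}=\rmI(p_e)_1\cdot \rmI(Z)_{e-2}$. By induction, the left-hand side of $(2)$ is contained in the right-hand side. The reverse inclusion is clear.
\end{proof}

The second is Castelnuovo's device of covering points two at a time.

\begin{lem}\label{2.6}
Let $t\ge 1$, let $Z$ be a set of at most $2t+1$ points of a projective space, and let $y\in Z$. Assume that each line through $y$ contains at most $t+1$ points of $Z$. Then there is a form of degree $t$ which vanishes on $Z\setminus\{y\}$ but not at $y$.
\end{lem}

\begin{proof}
List the points of $Z\setminus\{y\}$ as $z_1,\ldots,z_h$, where $h\le 2t$, so that points lying on the same line through $y$ are consecutive. If $i+t\le h$, then $y,z_i,z_{i+t}$ are not collinear; otherwise their line would contain the $t+2$ points $y,z_i,\ldots,z_{i+t}$. Hence, for each $1\le i\le t$, there is a linear form which does not vanish at $y$ and vanishes at those of $z_i,z_{i+t}$ that are defined. The product of these $t$ forms has the required property.
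\end{proof}

\section{Equations of transversal linear sections}

The purpose of this section is to prove Theorem \ref{main1}. We work in the following situation.

\begin{setup}\label{3.1}
Let $S$ be the homogeneous coordinate ring of $\PP^N$, and let $X\subseteq\PP^N$ be a variety of dimension $n$, codimension $c$, and degree $e$. Write $A=S/\p$ for its coordinate ring. Let $L$ be a linear subspace transversal to $X$, defined by $x_1,\ldots,x_n\in S_1$. We set
$$
T=S/(x_1,\ldots,x_n),\qquad \fkb=\p T,\qquad C=T/\fkb=A/(x_1,\ldots,x_n).
$$
Let $\Gamma=X\cap L=\{p_1,\ldots,p_e\}$, and choose a vector $v_j\in k^{N+1}$ representing $p_j$. We regard $\rmI(\Gamma)$ as an ideal of $T$; it is the saturation of $\fkb$.
\end{setup}

If $x\in S_1$ vanishes at no point of $\Gamma$, then $P=k[x,x_1,\ldots,x_n]$ is a Noether normalization of $A$, and $A$ has rank $e$ over $P$.

\begin{lem}\label{3.2}
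Suppose that $k$ has positive characteristic, and let $x$ and $P$ be as above. Then there exist an $\mathbb N$-graded $P$-algebra $B$ with $B_0=k$ and degree-preserving $P$-algebra homomorphisms $\sigma_1,\ldots,\sigma_e:A\to B$ with the following properties.
\begin{itemize}
\item[$(1)$] For all $a_1,\ldots,a_e\in A$, one has $\prod_{j=1}^e\bigl(a_j\otimes 1-1\otimes\sigma_j(a_j)\bigr)=0$ in $A\otimes_PB$.
\item[$(2)$] There is a $k$-algebra homomorphism $\varepsilon:B\to k$ such that
$$
\varepsilon(\sigma_j(l))=l(v_j)/x(v_j)\quad\text{for all } l\in S_1 \text{ and } 1\le j\le e.
$$
\item[$(3)$] For each $1\le i\le e$, there are a permutation $g$ of $\{1,\ldots,e\}$ with $g(i)=1$ and a $k$-algebra homomorphism $\varepsilon':B\to k$ such that
$$
\varepsilon'(\sigma_j(l))=l(v_{g(j)})/x(v_{g(j)})\quad\text{for all } l\in S_1 \text{ and } 1\le j\le e.
$$
\end{itemize}
\end{lem}

\begin{proof}
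Let $\varepsilon_0:P\to k$ be given by $x\mapsto 1$ and $x_1,\ldots,x_n\mapsto 0$. The homomorphisms $A\to k$ extending $\varepsilon_0$ are the evaluations at the $e$ vectors $v_j/x(v_j)$. Choose $u\in S_1$ taking distinct values at these vectors. The minimal polynomial $f(Y)$ of the image of $u$ in $A$ over $\rmQ(P)$ belongs to $P[Y]$ and has degree at most $e$. Its image under $\varepsilon_0$ has $e$ distinct roots. Hence $f$ has degree $e$ and non-zero discriminant, so that $\rmQ(A)/\rmQ(P)$ is separable.

Let $K\subseteq E$ be the function fields of $\Proj P$ and $X$. Then $\rmQ(P)=K(x)$ and $\rmQ(A)=E(x)$, so $E/K$ is separable of degree $e$. Let $F$ be its Galois closure, with Galois group $G$. The $e$ embeddings $E\to F$ over $K$, together with $x\mapsto x$, give degree-preserving $P$-algebra homomorphisms
$$
\sigma_1,\ldots,\sigma_e:A\subseteq E[x]\longrightarrow F[x].
$$
Let $D\subseteq F[x]$ be the subring generated by their images. It is an $\mathbb N$-graded domain, finite over $P$, with $D_0=k$. The group $G$ acts on $D$ by $P$-algebra automorphisms and permutes the $\sigma_j$ transitively. Set $B=D^{+\mathrm{gr}}$.

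$(1)$ By Remark \ref{2.4}, the $P$-module $B$ is free. Since $B$ is a domain integral over $P$, we also have $\rmQ(P)\otimes_PB=\rmQ(B)$. We therefore get an injection
$$
A\otimes_PB\hookrightarrow \rmQ(A)\otimes_{\rmQ(P)}\rmQ(B)\cong \prod_{j=1}^e\rmQ(B),\qquad a\otimes b\mapsto(\sigma_j(a)\,b)_j .
$$
The $j$-th factor of the product in $(1)$ vanishes in the $j$-th component. Hence the product is zero.

$(2)$ By lying-over, $\varepsilon_0$ extends to a homomorphism $\varepsilon:B\to k$. Each $\varepsilon\sigma_j$ is the evaluation at one of the vectors $v_a/x(v_a)$. Since $f(Y)=\prod_j(Y-\sigma_j(u))$, the values $\varepsilon(\sigma_j(u))$ are distinct. Thus each vector occurs exactly once, and it suffices to renumber the $\sigma_j$.

$(3)$ Choose $\gamma\in G$ with $\gamma\sigma_i=\sigma_1$, and define $g$ by $\gamma\sigma_j=\sigma_{g(j)}$. We take for $\varepsilon'$ any extension of $\varepsilon\gamma:D\to k$ to $B$.
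\end{proof}

The following proposition is the heart of the paper.

\begin{prop}\label{3.3}
Suppose that $k$ has positive characteristic. Then, for all $a\ne b$,
$$
\rmI(\{p_a,p_b\})_1\cdot\prod_{j\ne a,b}\rmI(p_j)_1\subseteq \fkb .
$$
\end{prop}

\begin{proof}
We may assume that $a=1$ and $b=2$. For $x,l_1,\ldots,l_e\in S_1$ and a permutation $g$ of $\{1,\ldots,e\}$, define a form of degree $e-1$ by
$$
\Psi_g=\sum_{H}(-1)^{|H|}\Bigl(\prod_{j\in H}l_j(v_{g(j)})\Bigr)\Bigl(\prod_{j\notin H}x(v_{g(j)})\Bigr)\,x^{|H|-1}\prod_{j\notin H}l_j ,
$$
where $H$ runs over the non-empty subsets of $\{1,\ldots,e\}$. The coefficients of $\Psi_g$ are polynomials in those of $x,l_1,\ldots,l_e$.

\begin{claim}\label{claim1}
There is a permutation $g$ with $g(2)=1$ such that $\Psi_{\id}=\Psi_g$ in $C$ for all $x,l_1,\ldots,l_e\in S_1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim1}]
First fix $x$ vanishing at no point of $\Gamma$. Take $B$, $\sigma_j$, $\varepsilon$, $\varepsilon'$, and $g$ as in Lemma \ref{3.2} with $i=2$. Both $\varepsilon$ and $\varepsilon'$ send $x$ to $1$ and $x_1,\ldots,x_n$ to $0$. Define a $k$-linear map
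$$
\psi:B\longrightarrow k[x]=P/(x_1,\ldots,x_n)
$$
by $\psi(B_0)=0$ and
$$
\psi(\beta)=\bigl(\varepsilon(\beta)-\varepsilon'(\beta)\bigr)\,x^{m-1}\qquad(\beta\in B_m,\ m\ge 1).
$$
This map is $P$-linear. Indeed, $\psi(x_i\beta)=0$ for $1\le i\le n$, and the equality $\psi(x\beta)=x\psi(\beta)$ is clear if $\beta$ has positive degree. It also holds for $\beta\in B_0$, because $\varepsilon$ and $\varepsilon'$ agree on $B_0=k$.

Expanding the identity of Lemma \ref{3.2} $(1)$, we obtain
$$
\sum_{H\subseteq\{1,\ldots,e\}}(-1)^{|H|}\prod_{j\notin H}l_j\otimes\prod_{j\in H}\sigma_j(l_j)=0 .
$$
Apply the map $\id_A\otimes\psi:A\otimes_PB\to A\otimes_Pk[x]=C$. The term with $H=\emptyset$ disappears, and we get
$$
\sum_{H\ne\emptyset}(-1)^{|H|}\Bigl(\prod_{j\in H}\frac{l_j(v_j)}{x(v_j)}-\prod_{j\in H}\frac{l_j(v_{g(j)})}{x(v_{g(j)})}\Bigr)\,x^{|H|-1}\prod_{j\notin H}l_j=0
$$
in $C$. Multiplying by the scalar $\prod_{j=1}^ex(v_j)$ yields $\Psi_{\id}=\Psi_g$ in $C$, for all $l_1,\ldots,l_e$.

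So far $g$ depends on $x$. For each $g$ with $g(2)=1$, let $W_g$ be the set of those $x\in S_1$ for which $\Psi_{\id}=\Psi_g$ holds in $C$ for all $l_1,\ldots,l_e$. These finitely many sets are Zariski closed, and we have shown that they cover a dense open subset of the affine space $S_1$. Hence $W_g=S_1$ for some $g$.
\end{proof}

Now let $l_2,\ldots,l_e\in S_1$ satisfy $l_j(v_j)=0$ for all $j\ge 2$, and $l_2(v_1)=0$. Choose $l_1$ with $l_1(v_1)=1$, and choose $x$ vanishing at $p_1$ but at no other point of $\Gamma$. Since $g(2)=1$, every term of $\Psi_g$ contains either the factor $l_2(v_1)$ or the factor $x(v_1)$. Thus $\Psi_g=0$. In $\Psi_{\id}$, the term indexed by $H$ vanishes if $1\notin H$, and it also vanishes if $H$ contains some $j\ge 2$. Therefore
$$
\Psi_{\id}=-x(v_2)\cdots x(v_e)\cdot l_2\cdots l_e .
$$
By Claim \ref{claim1}, we conclude that $l_2\cdots l_e=0$ in $C$.
\end{proof}

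We can now prove the first main result, in every characteristic.

\begin{thm}\label{3.4}
In Setup \ref{3.1}, assume that $\Gamma$ does not lie on a line. Then the following assertions hold.
\begin{itemize}
\item[$(1)$] One has $\fkb_j=\rmI(\Gamma)_j$ for all $j\ge e-1$.
\item[$(2)$] One has $\reg C\le e-2$.
\item[$(3)$] If $x\in S_1$ vanishes at no point of $\Gamma$ and $J=(x,x_1,\ldots,x_n)A$, then $\rmr_J(A)\le e-2$.
\end{itemize}
\end{thm}

\begin{proof}
$(1)$ In positive characteristic, this follows from Lemma \ref{2.5} and Proposition \ref{3.3}.

Suppose that $k$ has characteristic zero. By Lemma \ref{2.5} $(1)$, the assertion says that $\dim_kC_j=e$ for all $j\ge e-1$. Choose a finitely generated subring $R$ of $k$ over which $A$, the forms $x_i$, and the vectors $v_j$ are defined. Let $A_R$ and $C_R=A_R/(x_1,\ldots,x_n)$ be the resulting graded models. After inverting a non-zero element of $R$, we may assume the following.
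\begin{itemize}
\item[$(a)$] The algebras $A_R$ and $C_R$ are flat over $R$ (generic freeness).
\item[$(b)$] The geometric fibers of $A_R$ are domains (\cite[Th\'eor\`eme 9.7.7]{EGA}).
\item[$(c)$] In each fiber, $x_1,\ldots,x_n$ are linearly independent, and $v_1,\ldots,v_e$ define $e$ distinct points of the linear section which do not lie on a line.
\end{itemize}
By $(a)$, the fibers of $A_R$ and $C_R$ have the same Hilbert functions as $A$ and $C$, respectively. In particular, the linear section has length $e$ in each fiber, and so it is reduced by $(c)$. A geometric fiber over a closed point of $\Spec R$ thus satisfies the hypotheses of the theorem in positive characteristic. Hence $\dim_kC_j=e$ for all $j\ge e-1$.

$(2)$ Let $\m$ be the graded maximal ideal of $C$. By $(1)$, the module $\rmH^0_\m(C)=\rmI(\Gamma)/\fkb$ vanishes in degrees at least $e-1$. By Lemma \ref{2.5} $(1)$, the module $\rmH^1_\m(C)=\rmH^1_\m(T/\rmI(\Gamma))$ vanishes in degrees at least $e-2$. Therefore $\reg C\le e-2$.

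$(3)$ Multiplication by $x$ is injective on $T/\rmI(\Gamma)$, whose components of degrees $e-2$ and $e-1$ both have dimension $e$. Hence $T_{e-1}=xT_{e-2}+\rmI(\Gamma)_{e-1}=xT_{e-2}+\fkb_{e-1}$, that is, $(A/J)_{e-1}=0$.
\end{proof}

\begin{rem}
The irreducibility of $X$ enters through Lemma \ref{3.2} $(3)$, and Proposition \ref{3.3} fails without it. For instance, let $X$ be the union of two skew lines in $\PP^3$, and let $L$ be a general plane. Then $e=2$ and $\fkb_1=0$, whereas $\rmI(\{p_1,p_2\})_1\ne 0$.
\end{rem}

\begin{cor}\label{3.6}
Let $A$ be a standard graded domain over $k$, with $\dim A=n+1$ and $\codim A\ge 2$. Then $\reg A/(x_1,\ldots,x_n)\le \rme(A)-2$ for general linear forms $x_1,\ldots,x_n$. Moreover, $\rmr(A)\le \rme(A)-2$.
\end{cor}

\begin{proof}
Embed $X=\Proj A$ by means of $A_1$. By Remark \ref{2.2}, a general $L$ is transversal to $X$ and is spanned by $X\cap L$. Since $\dim L\ge 2$, Theorem \ref{3.4} applies.
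\end{proof}

\section{Reduction numbers in codimension at least three}

In this section we lower the bound of Corollary \ref{3.6} by one more. To do so, we apply Theorem \ref{3.4} to the projections of $X$ from the points of a single linear section.

\begin{setup}\label{4.1}
Let $X\subseteq\PP^N$ be a nondegenerate variety of dimension $n$, degree $e$, and codimension $c\ge 3$, with coordinate ring $A=S/\p$. For $q\in X$, let $\pi_q:\PP^N\setminus\{q\}\to\PP^{N-1}$ be the projection from $q$, and let $X_q$ be the closure of $\pi_q(X\setminus\{q\})$, with its reduced structure. For a linear subspace $L$ containing $q$, we set $L_q=\pi_q(L\setminus\{q\})$.
\end{setup}

We do not assume that $\pi_q$ is birational on $X$, nor that a general linear section of $X$ is in linearly general position. Both properties may fail in positive characteristic.

\begin{lem}\label{4.2}
Let $L\subseteq\PP^N$ be a general linear subspace of dimension $c$, and set $\Gamma=X\cap L$. Then, for every $q\in\Gamma$, the variety $X_q$ has dimension $n$, the subspace $L_q$ is transversal to $X_q$, and $X_q\cap L_q=\pi_q(\Gamma\setminus\{q\})$.
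\end{lem}

\begin{proof}
Let $\mathcal I$ be the variety of pairs $(q,L)$ with $\dim L=c$ and $q\in X\cap L$. It is a Grassmann bundle over $X$, so it is irreducible of dimension $n+cn$. This is also the dimension of the Grassmannian of all $L$. Call a pair {\it good} if $\dim X_q=n$, the subspace $L_q$ is transversal to $X_q$, and $X_q\cap L_q\subseteq\pi_q(X\setminus\{q\})$. Since $X$ is not linear, a general $q\in X$ is not a vertex of $X$, and hence $\dim X_q=n$. For such a point $q$, the assignment $L\mapsto L_q$ is a bijection from the subspaces $L$ containing $q$ onto the $(c-1)$-dimensional subspaces of $\PP^{N-1}$. The set $X_q\setminus\pi_q(X\setminus\{q\})$ lies in a closed set of dimension less than $n$. Hence Remark \ref{2.2} shows that $(q,L)$ is good for a general $L$ containing $q$.

Over a dense open subset of $X$, the varieties $X_q$ form a flat family, and there the good pairs form a constructible set. By the preceding paragraph this set is dense in $\mathcal I$. The pairs that are not good therefore lie in a closed subset of dimension less than $n+cn$, which does not dominate the Grassmannian. So all pairs over a general $L$ are good. Finally, a point $p\in X\setminus\{q\}$ satisfies $\pi_q(p)\in L_q$ if and only if $p\in L$. This gives the last equality.
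\end{proof}

We fix a general $L$, so that $\Gamma=X\cap L$ consists of $e$ points which span $L$. In particular, $e\ge 4$. By a {\it $\Gamma$-line} or a {\it $\Gamma$-plane} we mean a line or a plane spanned by points of $\Gamma$. Choose a hyperplane $\Lambda$ of $L$ which is disjoint from $\Gamma$ and satisfies the following condition:
\begin{itemize}
\item[$(*)$] if $\ell$ is a $\Gamma$-line, and a $\Gamma$-line or a $\Gamma$-plane contains the point $\ell\cap\Lambda$, then it contains $\ell$.
\end{itemize}
This only requires $\Lambda$ to avoid finitely many points. Let $U$ be the coordinate ring of $\Lambda$ and set $\fka=\p U$. Since $\Lambda\cap X=\emptyset$, the $n+1$ linear forms defining $\Lambda$ generate a parameter ideal $J$ of $A$, and $A/J=U/\fka$. For $q\in\Gamma$, we set
$$
\Gamma_q=\{\langle q,p\rangle\cap\Lambda\mid p\in\Gamma\setminus\{q\}\}.
$$
Then $|\Gamma_q|\le e-1$, and $\Gamma_q$ spans $\Lambda$. As $\dim\Lambda=c-1\ge 2$, the set $\Gamma_q$ does not lie on a line.

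\begin{prop}\label{4.3}
With the above notation, the following assertions hold.
\begin{itemize}
\item[$(1)$] One has $\rmI(\Gamma_q)_{e-2}\subseteq\fka$ for every $q\in\Gamma$.
\item[$(2)$] One has $\sum_{q\in\Gamma}\rmI(\Gamma_q)_{e-2}=U_{e-2}$.
\end{itemize}
\end{prop}

\begin{proof}
Set $t=e-2$.

$(1)$ The projection $\pi_q$ maps $\Lambda$ isomorphically onto $L_q$. By Lemma \ref{4.2}, it carries $\Gamma_q$ onto the transversal section $X_q\cap L_q$. Hence $\deg X_q=|\Gamma_q|\le t+1$. Theorem \ref{3.4} $(1)$, applied to $X_q$, shows that every element of $\rmI(\Gamma_q)_t$ is the restriction of a form vanishing on $X_q$. The pull-back of that form by $\pi_q$ belongs to $\p$.

$(2)$ Suppose, to the contrary, that a non-zero linear functional $\theta$ on $U_t$ vanishes on $\rmI(\Gamma_q)_t$ for all $q\in\Gamma$. Fix $q\in\Gamma$. After choosing vectors representing the points of $\Gamma_q$, we can write
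$$
\theta(f)=\sum_{z\in\Gamma_q}\alpha_zf(z)\qquad(f\in U_t)
$$
with $\alpha_z\in k$. Pick $y\in\Gamma_q$ with $\alpha_y\ne 0$. Then $\ell=\langle q,y\rangle$ is a $\Gamma$-line; set $m=|\Gamma\cap\ell|$. Since $\Gamma$ spans $L$ and $c\ge 3$, at least two $\Gamma$-planes contain $\ell$. Hence one of them, say $\Pi$, satisfies
$$
m+2s\le e,\qquad\text{where } s=|(\Gamma\cap\Pi)\setminus\ell|.
$$
Choose $q'\in(\Gamma\cap\Pi)\setminus\ell$, and set $Z=\Gamma_q\cup\Gamma_{q'}$. Condition $(*)$ gives $y\notin\Gamma_{q'}$. The point $\langle q,q'\rangle\cap\Lambda$ belongs to both $\Gamma_q$ and $\Gamma_{q'}$, so that $|Z|\le 2e-3=2t+1$.

\begin{claim}\label{claim2}
Every line $\lambda\subseteq\Lambda$ through $y$ contains at most $t+1$ points of $Z$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim2}]
Since $\Gamma_q$ does not lie on $\lambda$, we have $|\lambda\cap\Gamma_q|\le t$. We may therefore assume that $|\lambda\cap\Gamma_{q'}|\ge 2$. Then $\langle q',\lambda\rangle$ is a $\Gamma$-plane containing $y=\ell\cap\Lambda$. By $(*)$ it contains $\ell$, and hence it is equal to $\Pi$. Thus each point of $Z\cap\lambda$ is cut out on $\Lambda$ by a $\Gamma$-line in $\Pi$ passing through $q$ or $q'$. There are at most $s+1$ such lines through $q$, and at most $m+s-1$ through $q'$. The line $\langle q,q'\rangle$ has been counted twice. Consequently
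$$
|Z\cap\lambda|\le m+2s-1\le e-1=t+1,
$$
as claimed.
\end{proof}

By Claim \ref{claim2} and Lemma \ref{2.6}, there is $f\in U_t$ which vanishes on $Z\setminus\{y\}$ but not at $y$. Then $\theta(f)=\alpha_yf(y)\ne 0$. However, $f\in\rmI(\Gamma_{q'})_t$ because $y\notin\Gamma_{q'}$, and so $\theta(f)=0$. This contradiction proves $(2)$.
\end{proof}

Putting these results together, we obtain the main theorem.

\begin{thm}\label{4.4}
Let $A$ be a standard graded domain over an algebraically closed field of arbitrary characteristic. Then
$$
\rmr(A)\le \rme(A)-\min\{\codim A,\,3\}.
$$
In particular, $\rmr(A)\le \rme(A)-\codim A$ if $\codim A\le 3$.
\end{thm}

\begin{proof}
Set $e=\rme(A)$ and $c=\codim A$. If $c\le 1$, then $A$ is a polynomial ring or a hypersurface of degree $e$, and $\rmr(A)=e-1$. The case $c=2$ is contained in Corollary \ref{3.6}. Suppose that $c\ge 3$. Proposition \ref{4.3} gives $\fka_{e-2}=U_{e-2}$. Hence $(A/J)_{e-2}=0$, and $\rmr(A)\le \rmr_J(A)\le e-3$.
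\end{proof}

The theorem has the following consequence for ideals. Here $\mu(I)$, $\ell(I)$, and $\rmr(I)$ denote the minimal number of generators, the analytic spread, and the reduction number of an ideal $I$, respectively.

\begin{cor}
Let $(R,\m)$ be a Noetherian local ring with algebraically closed residue field. Let $I$ be a proper ideal of $R$ whose fiber cone $F=\bigoplus_{j\ge 0}I^j/\m I^j$ is a domain. Then
$$
\rmr(I)\le \rme(F)-\min\{\mu(I)-\ell(I),\,3\}.
$$
\end{cor}

\begin{proof}
We have $\rmr(I)=\rmr(F)$ by Nakayama's lemma, and $\codim F=\mu(I)-\ell(I)$. Apply Theorem \ref{4.4} to $F$.
\end{proof}

We close by showing that the bound in Question \ref{ques} cannot be lowered.

\begin{ex}\label{4.6}
Let $c,m\ge 1$ be integers. In the polynomial ring
$$
R=k[s,t,y_1,\ldots,y_c,w_0,\ldots,w_m],
$$
consider the irreducible polynomial $f=\sum_{j=0}^mw_js^jt^{m-j}$ and the subring
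$$
R'=k[sy_1,\ldots,sy_c,\,ty_1,\ldots,ty_c,\,w_0,\ldots,w_m].
$$
We give the displayed generators of $R'$ degree one. Then $R'$ is the coordinate ring of a rational normal scroll of degree $c$ and codimension $c-1$. Set $A=R'/(fR\cap R')$. This domain defines a divisor of class $H+mF$ on the scroll, where $H$ is the hyperplane class and $F$ is the class of a ruling. Hence $\rme(A)=c+m$.

Every monomial of $R'$ has the same degree in $s,t$ as in $y_1,\ldots,y_c$. It follows that $fR\cap R'$ has no non-zero element of degree at most $m$. In particular, $\codim A=c$. Let $J$ be an ideal of $R'$ generated by $\dim A$ linear forms. Then $R'/J$ has positive dimension, and therefore $(A/JA)_m=(R'/J)_m\ne 0$. Thus $\rmr(A)\ge m=\rme(A)-\codim A$. For $c\le 3$, equality holds by Theorem \ref{4.4}.
\end{ex}

\end{document}
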